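# Optimal Quantum Speedup in Solving Dense Nonlinear Algebraic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum query complexity of solving dense polynomial equations is determined up to a constant factor. For $\alpha n$ Gaussian equations of fixed degree in $n+1$ variables, with $0<\alpha<1$ and $N$ coefficients in total, finding a point of relative residual $\epsilon$ takes $\Theta(\min\{N,\sqrt{nN}/\epsilon\})$ quantum queries and $\Theta(N)$ classical queries. No initial guess or bound on a condition number is assumed. Square systems of any degree $D$ are solved in time $\sqrt N\,\mathrm{poly}(n,D,1/\epsilon)$, which gives a quantum algorithm for Smale's 17th problem running in time $N^{1/2+o(1)}$ as $n$ and $D$ grow. The quantum state of a root can also be prepared, at a cost polylogarithmic in $1/\epsilon$. In the setting of Nghiem's quantum Newton method, and under an explicit Kantorovich condition, this lowers the dependence on dimension from $n^{3/2}$ to $\sqrt n$.

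## I. Introduction

Quantum computers can accelerate several basic tasks of numerical mathematics, most famously the solution of linear systems [2]. Nonlinear systems are less well understood. Proposed methods use Grover search [3], hybrid Newton iterations [4], perturbation series for weakly nonlinear sparse quadratic systems [5], and amplified block encodings, assuming that Newton's method converges from the given point [6].

Nghiem [1] proposed a quantum Newton method for three families of dense polynomial systems. Its stated cost for preparing the solution state is $O(\Lambda^2n^{3/2}\log n\log(1/\epsilon))$, where $\Lambda$ bounds the inverse Jacobian. This is presented as an almost quadratic speedup over the $O(n^3)$ classical Newton method. Three questions remain. Can general systems be treated without a good initial guess? Does a speedup hold against every classical algorithm? How large can it be?

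The derivation in [1] also has a gap. It gives $(\Lambda^2n^{3/2}\log(1/\epsilon))^T\log n$ for $T$ iterations, and taking $T=\log\log(1/\epsilon)$ does not remove the exponent. We therefore use none of its results.

Classically, solving without an initial guess is Smale's 17th problem [7]. It was solved by homotopy continuation [8, 9], and Lairez [10] reached average time $N^{1+o(1)}$ in the input size $N$. For real random systems, Montanari and Subag give algorithms and prove hardness for Lipschitz algorithms [13]. The closest quantum lower bound that we know concerns a linear problem: Chen, Gilyén and de Wolf [14] show that outputting a top eigenvector takes $\tilde\Omega(n^{3/2})$ quantum and $\Omega(n^2)$ classical entry queries.

In this work we answer the three questions for dense systems. Our algorithm combines the Beltrán–Pardo homotopy [8] with quantum mean estimation [15]. As in [11], its steps are controlled by supremum norms. The main new ingredient is a matching lower bound, which holds although the algorithm may choose among exponentially many approximate roots. It combines the polynomial method [16] with Esseen's Fourier method [19], and may be viewed as a direct product theorem, in the spirit of [18], for approximate counting [17].

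Section II states the results. Section III gives the root-finding algorithm, Section IV the lower bounds, and Section V the preparation of the solution state. Section VI discusses consequences.

## II. Overview and Summary of Results

### A. The first problem: a root as a classical vector

Let $F=(f_1,\dots,f_m)$, with $m\le n$, consist of forms of degree $D$ on $\mathbb C^{n+1}$:
$$
f_j(x)=\sum_{|\beta|=D}a_{j\beta}\,\phi_\beta(x),\qquad \phi_\beta(x)=\binom D\beta^{1/2}x^\beta .
$$
Each equation has $M=\binom{n+D}{D}$ coefficients, so $N=mM$. We have $\|\phi(x)\|=\|x\|^D$, and we put $\|F\|_\infty=\max_{\|x\|=1}\|F(x)\|$.

The system is *Gaussian* if the $a_{j\beta}$ are independent standard complex Gaussians. This is the distribution in Smale's problem. A fixed unit vector then has $\|F(x)\|\approx\sqrt m$, and we call a unit vector an *$\epsilon$-root* if $\|F(x)\|\le\epsilon\sqrt m$.

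A query returns one coefficient, and quantum queries may be made in superposition. As with the data-loading circuits in [1], the cost of building this access is not counted. In time bounds, a query, a real arithmetic operation and a Gaussian sample each cost one unit. The lower bounds hold at any precision.

Our algorithm follows a root from a random system to $F$, and never needs more than estimates of $F$ and its derivative. This gives the upper bounds below. Probabilities are over the algorithm and, when it is random, over $F$.

**Theorem 1 (Optimal query complexity).** *Fix $D\ge1$ and $0<\alpha<1$, and let $m=\lfloor\alpha n\rfloor$. There is $\epsilon_0>0$ such that, for all large $n$ and all $0<\epsilon\le\epsilon_0$, the query complexity of finding an $\epsilon$-root of a Gaussian system with probability $2/3$ is*
$$
\Theta\!\Big(\min\Big\{N,\frac{\sqrt{nN}}{\epsilon}\Big\}\Big)\ \text{ quantumly},\qquad \Theta(N)\ \text{ classically}.
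$$
*The constants depend only on $\alpha$ and $D$. With a small enough constant fraction of these queries, the success probability is $e^{-\Omega(n)}$.*

*For $m=n$ the lower bounds still hold, and the quantum complexity is $\Theta(\sqrt{nN})=\Theta(n^{D/2+1})$ for each fixed $\epsilon\le\epsilon_0$.*

**Theorem 2 (Square systems of any degree).** *Let $m=n$ and $0<\epsilon\le1/2$. In time $\sqrt N\,\mathrm{poly}(n,D,1/\epsilon)$, and with probability at least $2/3$, a quantum algorithm finds a unit vector $x$ with the following property.*

*(a) For every system with $\|F\|_\infty\le1$, it satisfies $\|F(x)\|\le\epsilon$.*

*(b) For a Gaussian system, it is within $\epsilon$ of an exact root and is an approximate zero in Smale's sense.*

### B. The second problem: a root as a quantum state

The output in [1] is the state $|x^*\rangle\propto x^*$ of a root. There, $n$ equations in $n$ unknowns all have one of the forms
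$$
\sum_{i=1}^K\sum_k a^j_{ik}x_k^i+b_j,\qquad \sum_{i=1}^K\Big(\sum_ka^j_{ik}x_k\Big)^i+b_j,\qquad \prod_{i=1}^K\Big(\sum_ka^j_{ik}x_k+b^j_i\Big)^i, \tag{1}
$$
where $K=O(1)$. We have added constant terms to the first two forms. The coefficients are real, the constants have modulus at most 1, and $\sum_k|a^j_{ik}|=1$.

The input circuits, controlled on $j$, prepare the amplitudes $\sqrt{|a^j_{ik}|}$ with and without the signs of $a^j_{ik}$. Further circuits prepare $|x_0\rangle$ for an initial guess $x_0\in[-\frac12,\frac12]^n$ of known norm, and block encode $\mathrm{diag}(x_0)$ and the diagonal matrices of constants. Put $A_i=(a^j_{ik})_{jk}$, and let $J$ denote the Jacobian.

We replace nested Newton iterations by one linear combination over trees, which avoids the exponential recursion.

**Theorem 3 (Solution state).** *Let $0<\epsilon\le1/2$.*

*(a) In the setting (1), suppose that $\|A_i\|=O(1)$, $\|x_0\|\ge1/2$, $\|J(x_0)^{-1}\|\le\Lambda$ with $\Lambda\ge1$, and $\|F(x_0)\|\le c/\Lambda^2$ for a small enough constant $c$. Then the state of a root can be prepared to error $\epsilon$ with $\Lambda^2\sqrt n\,\mathrm{polylog}(n\Lambda/\epsilon)$ calls to the input circuits.*

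*(b) For a square Gaussian system, with probability at least $2/3$ and with no initial guess, the state of a root can be prepared to error $\epsilon$ with $\sqrt N\,\mathrm{poly}(n,D)\log^2(1/\epsilon)$ queries.*

Part (a) saves a factor of $n$ over the bound stated in [1], at the price of a higher power of the logarithm. The conditions on $A_i$ and $x_0$ are ours. They make explicit a bounded Jacobian and quadratic convergence from the initial guess, both of which are used in [1].

## III. Quantum Algorithm for Finding Roots

Below, $C$ and $c$ are positive constants that may change from line to line. In the proof of Theorem 1 they may depend on $\alpha$ and $D$. Elementary estimates are collected in Lemma 8 of Appendix A.

### A. Estimating the residual and the Jacobian

**Lemma 1.** *Let $S$ be a set of coefficient positions, and let $w\in\mathbb C^S$ be known. Given a bound $\|a_S\|\,\|w\|\le b$, the sum $\sum_{e\in S}a_ew_e$ can be estimated with mean squared error $\eta^2$ using $O(b/\eta)$ quantum queries.*

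The proof is in Appendix B.

**Lemma 2.** *Fix $D$ and let $m=\Theta(n)$. With probability $1-o(1)$, a Gaussian system has the following property. For any $x,v,w$ of bounded norm, each of*
$$F(x)/\sqrt n,\qquad J(x)v/\sqrt n,\qquad J(x)^*w/\sqrt n$$
*can be estimated within $\eta$ in Euclidean norm, with failure probability $\delta$, using $O\big(n\sqrt M/(\eta\sqrt\delta)\big)$ queries.*

*Proof.* An entry of $F(x)$ or $J(x)v$ is a linear form in the $M$ coefficients of one equation. The conjugate of entry $k$ of $J(x)^*w$ is a linear form in the coefficients whose monomial contains $x_k$. There are $mMD/(n+D)\le DM$ of these.

In each case the weight vector has norm $O(1)$, because $\phi$ and its directional derivatives are bounded. These $m+n+1$ sets $S$ each have size at least $m$. Hence all of them satisfy $\|a_S\|^2\le2|S|$ with probability $1-o(1)$.

Lemma 1 now estimates each of the $O(n)$ entries with mean squared error $c\eta^2\delta$, at cost $O(\sqrt M/(\eta\sqrt\delta))$. Markov's inequality completes the proof. ∎

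### B. Constructing the path

We use the start system of [8], extended to $m\le n$. Draw a standard complex Gaussian $m\times(n+1)$ matrix $W$ and a uniform unit vector $z_0\in\ker W$. Draw an independent Gaussian system, project it orthogonally onto the systems whose value and derivative vanish at $z_0$, and call the result $R$. Put
$$
G(x)=\sqrt D\,\langle z_0,x\rangle^{D-1}Wx+R(x),\qquad H_t=\cos t\;G+\sin t\;F .
$$
Let $J_t$ be the Jacobian of $H_t$ and $J_t^+$ its pseudoinverse. The path starts at $z_0$ and obeys
$$
\dot z_t=-J_t(z_t)^+\,\partial_tH_t(z_t). \tag{2}
$$
Write $\sigma_t$ for the $m$-th singular value of $J_t(z_t)$.

**Lemma 3.** *The system $G$ is Gaussian. Almost surely, $z_t$ is a unit root of $H_t$ for all $t<\pi/2$, and also for $t=\pi/2$ when $F$ is Gaussian. Moreover:*

*(i) Let $D$ and $\alpha<1$ be fixed, $m\le\alpha n$, and $F$ Gaussian. With probability $1-e^{-\Omega(n)}$, we have $\|F\|_\infty+\|G\|_\infty\le C\sqrt n$ and $\sigma_t\ge c\sqrt n$ on $[0,\pi/2]$.*

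*(ii) Let $m=n$ and $L=C\sqrt{n\log 2D}$. Either let $F$ be Gaussian, with $t_*=\pi/2$ and $\nu=1$, or let $F$ be fixed with $\|F\|_\infty\le1$, with $t_*<\pi/2$ and $\nu=\cos^2t_*$. With probability at least $0.9$, we have $\|F\|_\infty+\|G\|_\infty\le L$ and*
$$\sigma_t\ge u:=c\,\nu/(n^{3/2}DL)\quad\text{on }[0,t_*].$$

The proof is in Appendix C. Its key point is that the flow (2) keeps $z_t$ uniformly distributed on the zero set, even when that set has positive dimension.

### C. Underdetermined systems

Let $m=\lfloor\alpha n\rfloor$, and divide all systems by $\sqrt n$. We work on the events of Lemmas 2 and 3(i).

By Lemma 8(i), there is a constant $r\in(0,\frac1{2D})$ such that, within distance $r$ of $z_t$, the singular values of $J_t$ lie between two positive constants. The vector field in (2) is bounded and Lipschitz there. We can therefore choose constants $\gamma,\kappa>0$ with
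$$\|I-\gamma J_tJ_t^*\|\le1-2\kappa$$
throughout this tube. The system $G$ is known and costs no queries.

**Algorithm 1.**

1. Draw $(G,z_0)$.
2. Integrate (2) up to $t=\pi/2$ by Euler's method with a small constant step $h$, estimating each velocity within a small constant $\eta$. Call the result $x_0$.
3. Put $r_k=r_0(1-\kappa)^k$ for a small constant $r_0$. At step $k$, compute an estimate $\tilde y$ of $F(x_k)$ and an estimate $\tilde g$ of $J(x_k)^*\tilde y$, each within $\eta r_k$. Set $x_{k+1}=x_k-\gamma\tilde g$.
4. Stop at the first $k=k_*$ with $r_k\le c\epsilon$, and output $x_k/\|x_k\|$.

**Correctness.** In Step 2 the distance $e_k$ from the exact path satisfies
$$e_{k+1}\le(1+Ch)e_k+Ch^2+h\eta .$$
Thus $e_k\le C(h+\eta)$. For small constants $h$ and $\eta$, the iterates stay in the tube, $\|x_0-z_{\pi/2}\|\le r/2$, and $\|F(x_0)\|\le r_0$.

In Step 3, suppose that $\|F(x_k)\|\le r_k$. Taylor's formula gives
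$$
F(x_{k+1})=(I-\gamma JJ^*)F(x_k)+O(\eta r_k+r_k^2).
$$
For small $\eta$ and $r_0$ this has norm at most $r_{k+1}$. The total displacement is $O(r_0/\kappa)\le r/2$, so the iterates remain in the tube. Finally $\|x_{k_*}\|\ge1/2$, so normalization multiplies the residual by at most $2^D$.

**Complexity.** We have $J^+=\gamma J^*\sum_{\ell\ge0}(I-\gamma JJ^*)^\ell$. A constant number of terms gives any fixed accuracy. Step 2 therefore needs $O(1)$ estimates from Lemma 2, each with constant accuracy and small constant failure probability. It costs $O(n\sqrt M)$.

In Step 3, allow failure probability $\delta_k=c(1-\kappa)^{k_*-k}$ at step $k$. These probabilities have a small sum, and the cost is
$$
\sum_kO\Big(\frac{n\sqrt M}{r_k\sqrt{\delta_k}}\Big)=O\Big(\frac{n\sqrt M}{\epsilon}\Big)\sum_k(1-\kappa)^{(k_*-k)/2}=O\Big(\frac{\sqrt{nN}}{\epsilon}\Big).
$$
Alternatively, $N$ classical queries determine $F$, and $F$ has a root because $m\le n$.

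For $m=n$ and fixed $\epsilon$, find an $\epsilon/2$-root of the first $\lfloor(1-\epsilon^2/4)n\rfloor$ equations. The other equations are independent of the output. With probability $1-o(1)$ they add at most $\epsilon^2n/2$ to the squared residual. This proves all upper bounds in Theorem 1.

### D. Square systems

We now prove Theorem 2, working on the event of Lemma 3(ii). In case (a), choose $\cos t_*=\epsilon/(4L)$. Then
$$\|F(z_{t_*})\|=\cot t_*\,\|G(z_{t_*})\|\le\epsilon/2 .$$
In both cases it suffices to approximate $z_{t_*}$ within an inverse polynomial $\delta\le cu/(D^2L)$.

**Tracking.** Suppose that the unit vector $x$ is within $\delta$ of $z_t$, up to a phase. Advance $t$ by at most $\delta u/L$. Since $\|\dot z_t\|\le L/u$, the new root $z$ is within $2\delta$ of $x$. Choose its phase so that $\langle z,x\rangle\ge0$, and let $J=J_t(z)$. Obtain estimates with
$$\|\tilde y-H_t(x)\|\le u\delta/100,\qquad\|\tilde J-J\|\le u/100,$$
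and put $x'=x-\tilde J^+\tilde y$.

Write $x-z=\lambda z+e$ with $e\perp z$ and $|\lambda|\le2\delta^2$. Since $\ker J=\mathbb Cz$, we have $e=J^*w$ with $\|w\|\le\|e\|/u$. Hence
$$
e-\tilde J^+Je=(I-\tilde J^+\tilde J)(J-\tilde J)^*w+\tilde J^+(\tilde J-J)e ,
$$
which has norm at most $\|e\|/40$. Also $H_t(x)=Je+O(D^2L\delta^2)$. It follows that
$$\|x'-z\|\le\delta/10+CD^2L\delta^2/u\le\delta/2 .$$
After normalization, $x'$ is within $\delta$ of $z$, which closes the induction.

**Complexity.** There are $\mathrm{poly}(n,D,1/\epsilon)$ steps. Finite differences give $\tilde J$, by Lemma 8(i). So we need only polynomially many values of $F$ and $G$, each to inverse polynomial accuracy and failure probability.

The coefficients of $f_j$ have squared norm equal to $M$ times the spherical average of $|f_j|^2$, and this is at most $ML^2$. By Lemma 1, each value of $F$ costs $\sqrt M\,\mathrm{poly}(n,D,1/\epsilon)$ queries. The sampler in that lemma draws a monomial by choosing $D$ independent indices with probabilities proportional to $|x_k|^2$, so it runs in polynomial time.

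We never write down the $N$ coefficients of $G$. Given $z_0$, the coordinates of $R$ are independent centered Gaussian processes with covariance
$$
\langle y,x\rangle^D-p^D-Dp^{D-1}(\langle y,x\rangle-p),\qquad p=\langle z_0,x\rangle\langle y,z_0\rangle .
$$
Each new value is sampled conditionally on the earlier ones. This takes polynomial time and reproduces the exact joint law.

For (b), the projective $\gamma$-theorem [22, Ch. 14] says that every point within $c/\gamma_0$ of a simple root $z$ is an approximate zero. Here
$$\gamma_0=\max\Big\{1,\ \max_{k\ge2}\|J(z)^+T_k\|^{1/(k-1)}\Big\},$$
and $T_k$ is the $k$-th Taylor coefficient of $F$ at $z$. Lemma 8(ii) gives $\gamma_0\le\mathrm{poly}(n,D)$, so an inverse polynomial $\delta$ suffices. ∎

## IV. Lower Bounds for Finding Roots

Throughout this section $D$ and $\alpha>0$ are fixed, $\alpha n\le m\le n$, $n$ is large, and $F$ is Gaussian.

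### A. Approximate roots involve many monomials

Call a unit vector *spread* if at least $c_1n$ of its coordinates have modulus at least $c_1/\sqrt n$. The next argument follows the treatment of compressible vectors in [20].

**Lemma 4.** *There are constants $c_1,c_2,\epsilon_0>0$ with the following properties. Except with probability $2e^{-n}$, the map $F$ is $C\sqrt m$-Lipschitz on the unit ball and every $2\epsilon_0$-root is spread. For each spread $x$, there is a set $I$ of at least $c_2M$ monomials satisfying*
$$c_2\le\sqrt M\,|\phi_\beta(x)|\le1/c_2 .$$

*Proof.* The Lipschitz bound follows from Lemma 8(i) and (iii).

A vector that is not spread lies within $4c_1$ of a unit vector with at most $c_1n$ nonzero coordinates. For small $c_1$, these sparse vectors have a $c_1$-net of size at most $e^n$. A $2\epsilon_0$-root that is not spread therefore yields a net point that is a $(2\epsilon_0+5Cc_1)$-root. By Lemma 8(iv), a given point is such a root with probability at most $(e(2\epsilon_0+5Cc_1)^2)^m$. This is at most $e^{-2n}$ for small $c_1$ and $\epsilon_0$, and a union bound applies.

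A unit vector has at most $c_1n/2$ coordinates of modulus above $\sqrt{2/(c_1n)}$. So a spread vector has at least $c_1n/2$ coordinates of modulus $\Theta(n^{-1/2})$. Let $I$ consist of the square-free monomials in these coordinates, and use $M=\Theta(n^D)$. ∎

### B. Fourier decay of the residual

Consider a quantum algorithm with $q$ queries and finitely many possible outputs. Let $P_x(a)$ be the probability that it outputs $x$ on input $a$. Define a measure on $\mathbb C^m=\mathbb R^{2m}$ by
$$
\mu_x(\Omega)=\Pr[\text{the output is }x\text{ and }F(x)\in\Omega].
$$
Its total mass $p_x$ satisfies $\sum_xp_x=1$. Its Fourier transform is
$$\hat\mu_x(\theta)=\mathbb E\big[P_x(a)\,e^{i\,\mathrm{Re}\langle\theta,F(x)\rangle}\big].$$

**Lemma 5.** *If $x$ is spread and $\max_j|\theta_j|\le\rho\le c_2\sqrt M/2$, then*
$$
|\hat\mu_x(\theta)|\le\exp\!\Big(\frac{Cq\rho}{\sqrt M}-c\|\theta\|^2\Big).
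$$

*Proof.* Write $a_e=\xi_eb_e$ for $e=(j,\beta)$, where the $b_e$ are standard Gaussians and the $\xi_e$ are independent uniform signs. Then
$$\mathrm{Re}\langle\theta,F(x)\rangle=\sum_e\xi_e\psi_e,\qquad \psi_e=\mathrm{Re}\big(\bar\theta_jb_e\phi_\beta(x)\big).$$
Call $e$ *active* if $\beta\in I$ and $|b_e|\le1$. For active $e$ we have $|\psi_e|\le\psi:=\rho/(c_2\sqrt M)\le1/2$.

Condition on all $b_e$ and on the inactive signs. Every matrix entry of a query is then an affine function of at most one active sign. Hence $P_x$ is a multilinear polynomial $P(\xi)$ of degree at most $2q$ in the active signs [16]. It takes values in $[0,1]$ on the vertices of the cube, and therefore on the solid cube.

For multilinear $P$ we have $\mathbb E_\xi[P(\xi)\prod_e(1+\xi_ey_e)]=P(y)$ for all complex $y$. With products and sums over active $e$, this gives
$$
\mathbb E_\xi\Big[P(\xi)\,e^{i\sum_e\xi_e\psi_e}\Big]=\prod_e\cos\psi_e\cdot P\big((i\tan\psi_e)_e\big). \tag{3}
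$$
The inactive terms contribute only a phase.

The univariate polynomial $g(\lambda)=P((\lambda\tan\psi_e/\tan\psi)_e)$ has degree at most $2q$, and $|g|\le1$ on $[-1,1]$. Bernstein's growth inequality gives
$$|g(iy)|\le\big(y+\sqrt{1+y^2}\big)^{2q}\le e^{2qy}\qquad(y\ge0).$$
Take $y=\tan\psi\le2\psi$. Then (3) has modulus at most $\exp(4q\psi-\frac12\sum_e\psi_e^2)$.

It remains to average over the independent $b_e$. For $\beta\in I$, rotational symmetry gives
$$
\mathbb E\exp\big(-\tfrac12\psi_e^2\,\mathbf 1_{|b_e|\le1}\big)\le1-\tfrac14\,\mathbb E\big[\psi_e^2\,\mathbf 1_{|b_e|\le1}\big]\le\exp\big(-c|\theta_j|^2|\phi_\beta(x)|^2\big).
$$
Multiply over $j$ and $\beta\in I$, and use $\sum_{\beta\in I}|\phi_\beta(x)|^2\ge c_2^3$. ∎

### C. The quantum lower bound

Put $\epsilon_1=2\sqrt2/(c_2\sqrt M)$, and first suppose that $\epsilon_1\le\epsilon\le\epsilon_0$.

Round the output of the algorithm to a net of the sphere with mesh $\epsilon/C$ and size at most $(C/\epsilon)^{2n+2}$. On the event of Lemma 4, an $\epsilon$-root is rounded to a spread $2\epsilon$-root. Let $\mathcal B\subset\mathbb R^{2m}$ be the ball of radius $2\epsilon\sqrt m$ about the origin. The success probability is at most
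$$2e^{-n}+\sum_{x\text{ spread}}\mu_x(\mathcal B).$$

Let $\theta\in\mathbb R^{2m}$ have independent coordinates with the triangular density $s\mapsto\epsilon(1-\epsilon|s|)_+$. Then
$$
\mathbb E_\theta\,e^{i\theta\cdot y}=\prod_{\ell=1}^{2m}\Big(\frac{\sin(y_\ell/2\epsilon)}{y_\ell/2\epsilon}\Big)^2 .
$$
This function is nonnegative, and it is at least $4^{-m}$ on the cube of side $\epsilon$ centered at the origin. Integrating its translates against $\mu_x$ shows that every such cube, wherever centered, has measure at most $4^m\,\mathbb E_\theta|\hat\mu_x(\theta)|$.

The cubes of a grid that meet $\mathcal B$ lie in the ball of radius $4\epsilon\sqrt m$. By volume there are at most $(16\pi e)^m$ of them. Hence
$$
\mu_x(\mathcal B)\le(64\pi e)^m\,\mathbb E_\theta|\hat\mu_x(\theta)| .
$$

The density of $\theta$ is at most $\epsilon^{2m}$, so $\Pr[\|\theta\|^2\le\eta m/\epsilon^2]\le(\pi e\eta)^m$. Fix $\eta=1/(64\pi^2e^3)$. On this event we use $|\hat\mu_x|\le p_x$. Off it we use Lemma 5 with $\rho=\sqrt2/\epsilon$, which is allowed because $\epsilon\ge\epsilon_1$. Summing over the net gives
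$$
\sum_{x\text{ spread}}\mu_x(\mathcal B)\le e^{-m}+\Big(\frac C\epsilon\Big)^{2n+2}(64\pi e)^m\exp\!\Big(\frac{Cq}{\epsilon\sqrt M}-\frac{c\eta m}{\epsilon^2}\Big).
$$

If $q\le c'm\sqrt M/\epsilon$ for a small constant $c'$, the last exponent is at most $-c\eta m/(2\epsilon^2)$. After decreasing $\epsilon_0$, this outweighs the prefactor $e^{O(n\log(1/\epsilon))}$. The success probability is then $e^{-\Omega(n)}$, and $m\sqrt M=\Theta(\sqrt{nN})$.

For $\epsilon<\epsilon_1$, apply the result with $\epsilon_1$. This gives the bound $c'm\sqrt M/\epsilon_1=\Omega(N)$.

### D. Comparing to classical algorithms

Fix the random bits of a classical algorithm with at most $c_2N/4$ queries, and condition on its transcript. The output $x$ is then fixed, and the unread coefficients are independent standard Gaussians.

Suppose that $x$ is spread. In at least $m/2$ equations, the algorithm has read at most $c_2M/2$ coefficients. In each of these, at least $c_2M/2$ monomials of $I$ are unread. The corresponding values $f_j(x)$ are independent Gaussians of variance at least $c_2^3/2$.

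By Lemma 8(iv), $x$ is an $\epsilon$-root with conditional probability at most $(4e\epsilon^2/c_2^3)^{m/2}$, which is $e^{-\Omega(n)}$ for small $\epsilon_0$. Lemma 4 handles outputs that are not spread. This completes the proof of Theorem 1. ∎

## V. Quantum Algorithm for Preparing the Solution State

### A. Expanding the root over trees

For quadratic systems, the series below is the Catalan-type expansion underlying [5]. We implement it directly as a linear combination of unitaries.

**Lemma 6.** *Let $Q_k:(\mathbb C^n)^{\otimes k}\to\mathbb C^n$ have norm at most $1/2$ for $0\le k\le D$. Then*
$$y=\sum_k2^{-k-1}Q_k\,y^{\otimes k}$$
*has a solution with $\|y\|\le1/2$. This vector can be block encoded to error $O(\epsilon)$ with $O(DS)$ calls to block encodings of the $Q_k$ of error $\epsilon/S$, where $S=\lceil\log_2(1/\epsilon)\rceil$.*

*Proof.* Consider finite ordered rooted trees $\tau$ in which each vertex has at most $D$ children. If the root has subtrees $\tau_1,\dots,\tau_k$, define
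$$y_\tau=Q_k(y_{\tau_1}\otimes\dots\otimes y_{\tau_k}),\qquad p_\tau=2^{-k-1}p_{\tau_1}\cdots p_{\tau_k}.$$
The $p_\tau$ are probabilities of distinct outcomes of a branching process, so $\sum_\tau p_\tau\le1$. Also $\|y_\tau\|\le2^{-|\tau|}$.

Thus $y=\sum_\tau p_\tau y_\tau$ converges absolutely. Grouping trees by the degree of the root shows that it solves the equation. Trees with more than $S$ vertices contribute at most $2^{-S}$.

Prepare the amplitudes $\sqrt{p_\tau}$ for the remaining trees, placing unused weight on a flag that contributes zero. Controlled on $\tau$, evaluate the tree from the leaves upward in $S$ rounds. Each round applies at most one $Q_k$, on registers selected by $\tau$ and with fresh ancillas. Undoing the preparation block encodes the truncated sum. Errors add over the $S$ rounds. ∎

**Lemma 7.** *Write $F(x_0+v)=\sum_{k=0}^DT_kv^{\otimes k}$. Let $\Lambda,\Gamma\ge1$ and $\rho=1/(16\Lambda^2\Gamma^2)$. Suppose that a matrix $B$ and the $T_k$ satisfy*
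$$
\|B\|\le\Lambda,\quad\|I-T_1B\|\le\tfrac18,\quad\|T_0\|\le\tfrac\rho4,\quad\|T_k\|\le\Gamma^k\ \ (k\ge2).
$$
*Then Lemma 6 applies to*
$$Q_0=-2T_0/\rho,\qquad Q_1=4(I-T_1B),\qquad Q_k=-2^{k+1}\rho^{k-1}T_kB^{\otimes k}\ \ (k\ge2),$$
*and $x^*=x_0+\rho By$ is an exact root.*

*Proof.* The bounds on $Q_0$ and $Q_1$ are immediate. For $k\ge2$,
$$\|Q_k\|\le(2/\rho)(2\rho\Lambda\Gamma)^k\le8\rho\Lambda^2\Gamma^2=1/2 .$$
The equation in Lemma 6 reads $y=y-F(x_0+\rho By)/\rho$. ∎

We have $\|x^*-x_0\|\le1/32$. When $\|x_0\|\ge1/2$, one more linear combination therefore prepares $|x^*\rangle$ with constant, heralded success probability.

### B. The structured systems

We prove Theorem 3(a). Placing $\mathrm{diag}(x_0)^p$ between the signed and unsigned row preparations, controlled on $j$, block encodes the diagonal matrix with entries $\sum_ka^j_{ik}x_{0,k}^p$. Thus $\mathrm{diag}(F(x_0))$ has a block encoding of constant cost and normalization. Applying it to the uniform state encodes $T_0$ with normalization $O(\sqrt n)$.

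The entrywise product map $\mathbb C^n\otimes\mathbb C^n\to\mathbb C^n$ is block encoded by CNOT gates. Applied to the two row states, it gives the amplitudes $a^j_{ik}$. Running this circuit in reverse, controlled on a uniform superposition of $j$, encodes $A_i/\sqrt n$. Amplification (Appendix A) then encodes $A_i$ with constant normalization at cost $\tilde O(\sqrt n)$.

Expanding (1) shows that each $T_k$ with $k\ge1$ is a sum of $O(1)$ compositions and tensor products of the $A_i$, the diagonal matrices above, and entrywise products. So each has constant normalization and cost $\tilde O(\sqrt n)$, and we may take $\Gamma=O(1)$.

Choose $B=T_1^{-1}$, which has normalization $O(\Lambda)$ and cost $\tilde O(\Lambda\sqrt n)$. Use this normalization in place of $\Lambda$ in Lemma 7. Then $Q_1=0$, and each $Q_k$ with $k\ge2$ costs $\tilde O(\Lambda\sqrt n)$. Amplifying $T_0$ to $Q_0$ costs $\tilde O(\sqrt n/\rho)=\tilde O(\Lambda^2\sqrt n)$. Lemma 6 adds one logarithmic factor. ∎

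### C. Gaussian systems

We prove Theorem 3(b). Run Section III D to obtain $x_0$ and $\tilde J$, and put
$$B=\tilde J^+,\qquad \Lambda=2/u,\qquad \Gamma=eLD\sqrt{n+1}.$$
By Lemma 8(ii), all hypotheses of Lemma 7 hold once the tracking accuracy $\delta$ is a small enough inverse polynomial in $n$ and $D$. This accuracy does not depend on $\epsilon$.

With probability at least $0.99$, all coefficients have modulus at most $A=C\sqrt{\log 2N}$. Write $F(x)=\mathcal Tx^{\otimes D}$ with $\mathcal T$ symmetric. Its entry at equation $j$ and index tuple $\mathbf k$ is $a_{j\beta}\binom D\beta^{-1/2}$, where $\beta$ is the monomial of $\mathbf k$.

Prepare the input-independent unit vector $\sum_{\mathbf k}\big(M\binom D\beta\big)^{-1/2}|\mathbf k\rangle$, and rotate an ancilla by $\bar a_{j\beta}/A$ using two queries. Reversing this circuit, controlled on a uniform $j$, block encodes $\mathcal T/(A\sqrt N)$.

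We have $T_k=\binom Dk\mathcal T(I^{\otimes k}\otimes x_0^{\otimes(D-k)})$ and $2\rho\Lambda D\le1$. Each $Q_k$ is therefore encoded with $O(1)$ queries and normalization $O(A\sqrt N/\rho)$. Amplification removes this factor at cost $\sqrt N\,\mathrm{poly}(n,D)\log(1/\epsilon)$, and Lemma 6 gives the stated bound. ∎

## VI. Application and Implication

**Solving linear systems.** For $D=1$, Theorem 1 concerns an approximate kernel vector of a dense $\lfloor\alpha n\rfloor\times(n+1)$ Gaussian matrix. The complexity is $\Theta(\min\{n^2,n^{3/2}/\epsilon\})$ quantumly and $\Theta(n^2)$ classically. So the exponent $3/2$, which [1] states for preparing a state, is here both achievable and optimal for the full classical vector.

**Smale's 17th problem.** When $\min(n,D)\to\infty$, we have $\mathrm{poly}(n,D)=N^{o(1)}$. For systems of a common degree, Theorem 2(b) then finds an approximate zero with constant probability in time $N^{1/2+o(1)}$. The classical average time in [10] is $N^{1+o(1)}$.

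For fixed $D$, a point within a small constant distance of a root is an $\epsilon_0$-root, by Lemma 4. Finding such a point for a square system therefore takes $\Theta(n^{D+1})$ classical queries. Quantumly it takes between $\Omega(n^{D/2+1})$ and $n^{D/2+O(1)}$ queries, where the $O(1)$ is an absolute constant.

**The limit of precision.** With classical output, the quantum advantage disappears at $\epsilon\asymp M^{-1/2}$. The logarithmic dependence on precision in Theorem 3 is thus specific to quantum output.

## VII. Conclusion

For dense Gaussian systems, a quantum computer reduces the query cost per equation from $M$ to $\sqrt M/\epsilon$. For every fixed degree and every ratio $\alpha<1$, this is optimal up to a constant factor. The speedup requires no initial guess and holds against all classical algorithms.

For square systems we have not determined the optimal dependence on $\epsilon$. Our lower bounds are proved only for fixed degree, and our global algorithms find complex roots. Sharp bounds for growing degree, and analogous results for real roots, remain open.

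## Appendix A: Preliminaries

We use the following results of [21]. Sums, products and tensor products of block encodings have the corresponding sums and products of normalizations. If $\|Q\|\le1/2$ and $Q/\gamma$ is block encoded, then $Q$ can be encoded to error $\epsilon$ with $O(\gamma\log(\gamma/\epsilon))$ uses (Theorem 30 there). If a block-encoded matrix has inverse of norm at most $\Lambda$, the inverse can be encoded with normalization $O(\Lambda)$ and $O(\Lambda\log(\Lambda/\epsilon))$ uses (Theorem 41 there).

**Lemma 8.** *Let $H$ be a system of forms of degree $D$ with $\|H\|_\infty\le L$.*

*(i) On $\|x\|\le1+1/D$, the $k$-th derivative of $H$ has norm at most $CD^kL$ for $k\le2$.*

*(ii) At a unit vector, the symmetric Taylor coefficients satisfy $\|T_k\|\le eL(D\sqrt{n+1})^k$, even in Frobenius norm.*

*(iii) A Gaussian system has $\|F\|_\infty\le C\sqrt{n\log2D}$, except with probability $e^{-n}/100$.*

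*(iv) If $g\in\mathbb C^k$ has independent complex Gaussian coordinates with arbitrary means and variances at least $\nu$, then $\Pr[\|g\|\le r\sqrt k]\le(er^2/\nu)^k$.*

*Proof.* Part (i) is Cauchy's estimate with radius $1/D$, since $(1+3/D)^D\le e^3$.

For (ii), the same estimate gives $\|T_kv^{\otimes k}\|\le eLD^k$ for unit $v$. The spherical average of $\|T_kv^{\otimes k}\|^2$ is $\|T_k\|_{\rm Frob}^2/\binom{n+k}k$, and $\binom{n+k}k\le(n+1)^k$.

For (iii), part (i) shows that $\|F\|_\infty$ is at most twice the maximum over a net of size $(CD)^{2n+2}$. At each net point, $\mathbb E\,e^{\|F(x)\|^2/2}=2^m$. Apply a union bound.

For (iv), multiply the density bound $(\pi\nu)^{-k}$ by the volume $(\pi r^2k)^k/k!$. ∎

## Appendix B: Details of Section III A

We prove Lemma 1. Draw $e\in S$ with probability $\pi_e=|w_e|^2/\|w\|^2$, and let $Y=a_ew_e/\pi_e$. Then $\mathbb EY=\sum_ea_ew_e$ and $\mathbb E|Y|^2\le b^2$. We treat the real and imaginary parts separately, and write $\mu$ for the mean.

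Theorem 1.1 of [15] estimates $\mu$ within $b/q$ with probability $2/3$, using $O(q)$ queries. To control the mean square we combine scales, as in robust phase estimation [23].

For $j=1,\dots,\ell$, take a median of $O(\ell-j+1)$ runs. This gives $\mu_j$ within $b2^{-j}$ of $\mu$, except with probability $8^{-(\ell-j+1)}$. The total cost is $O(2^\ell)$.

Put $\tilde\mu_0=0$, and let $\tilde\mu_j$ be the point nearest to $\mu_j$ within distance $3b2^{-j}$ of $\tilde\mu_{j-1}$. Before the first failure, $\tilde\mu_j=\mu_j$. If the first failure occurs at level $j$, then $|\tilde\mu_\ell-\mu|\le8b2^{-j}$. Hence
$$
\mathbb E|\tilde\mu_\ell-\mu|^2\le b^24^{-\ell}+\sum_j8^{-(\ell-j+1)}\,64b^24^{-j}\le17\,b^24^{-\ell}.
$$
Take $2^\ell=\Theta(b/\eta)$. If $\eta\ge b$, output zero. ∎

## Appendix C: Details of Section III B

We prove Lemma 3. Let $V(H)$ be the projective zero set of $H$. When $H$ is nonsingular, its volume depends only on $n,m,D$.

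For a Gaussian system with any mean, and for $\chi\ge0$, the Kac–Rice formula [25] reads
$$
\mathbb E\int_{V(H)}\chi(H,z)\,dz=\int_{\mathbb P^n}p_z(0)\,\mathbb E\big[\chi(H,z)\det(JJ^*)\,\big|\,H(z)=0\big]\,dz. \tag{4}
$$
Here $p_z$ is the density of $H(z)$, and $J$ is the Jacobian restricted to $z^\perp$. By unitary invariance of the centered part, $J$ is independent of $H(z)$.

**The start system.** Let $H$ be Gaussian and $z$ uniform on $V(H)$. By (4), $z$ is uniform in $\mathbb P^n$. Given $z=(1,0,\dots,0)$, the coefficients of $x_0^D$ vanish. The coefficients of the monomials $x_0^{D-1}x_k$ form a matrix $X$ whose Gaussian density is reweighted by $\det(XX^*)$. All other coefficients remain independent standard Gaussians.

The law of $(z,X)$ does not depend on $D$. For $D=1$ it describes a Gaussian matrix and a uniform vector in its kernel. Hence $(G,z_0)$ has the law of $(H,z)$, and its Jacobian is $\sqrt D\,W$.

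**The path exists.** Singular systems lie in a proper algebraic cone. For fixed $F$ and almost every $G$, the system $G+\lambda F$ is singular for only finitely many complex $\lambda$. Since $G$ and $e^{i\varphi}G$ have the same law, almost surely none of these $\lambda$ is nonnegative. A Gaussian $F$ is itself almost surely nonsingular.

Equation (2) gives $\frac d{dt}H_t(z_t)=0$. It also gives $\dot z_t\perp\ker J_t\ni z_t$, so the norm is preserved.

**The path is uniformly distributed.** The flow defines diffeomorphisms $\Phi_t:V(G)\to V(H_t)$ whose velocity $v$ is normal to $V(H_t)$. We use the standard argument for symplectic parallel transport [24].

Let $\omega$ be the Fubini–Study form. The tangent spaces of $V(H_t)$ are complex, so $\omega(v,w)=0$ for every tangent vector $w$. By Cartan's formula,
$$\frac d{dt}\Phi_t^*\omega=d\,\Phi_t^*(\iota_v\omega)=0 .$$
The volume form of a complex submanifold of dimension $n-m$ is $\omega^{n-m}/(n-m)!$. Thus $\Phi_t$ preserves volume; for $m=n$ it is simply a bijection of roots. Given $F$ and $G$, the point $z_t$ is therefore uniform on $V(H_t)$.

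**Conditioning at one time.** In case (i), $H_t$ is Gaussian, so $\sigma_t$ is distributed as the least singular value of $\sqrt D\,W$. On the event $\|W\|\le C\sqrt n$, take an $(s/C)$-net of the unit sphere of $\mathbb C^m$ and apply Lemma 8(iv) to $W^*y$ at each net point $y$. This gives
$$
\Pr[\sigma_t\le s\sqrt n]\le e^{-n}+(3C/s)^{2m}(4es^2)^{n+1}.
$$
Since $m\le\alpha n$ and $\alpha<1$, this is $e^{-\Omega(n)}$ for a small constant $s$.

In case (ii), the square matrix $J$ in (4) has independent Gaussian entries of variance at least $\nu$. If its least singular value is at most $s$, some row lies within $\sqrt n\,s$ of the span of the others.

Given the other rows, $|\det J|^2$ is a constant times $|g|^2$, where $|g|$ is this distance and $g$ is complex Gaussian of variance at least $\nu$. We have $\mathbb E|g|^2\ge\nu$ and $\mathbb E[|g|^2\mathbf 1_{|g|\le r}]\le r^4/\nu$. Sum over the rows, and compare (4) with its value for $\chi=1$. This gives
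$$
\Pr[\sigma_t\le s]\le n^3s^4/\nu^2 .
$$

**Conditioning at all times.** By Lemma 8(iii), we may assume $\|F\|_\infty+\|G\|_\infty\le L$, where $L=C\sqrt{n\log2D}$. While $\sigma_t\ge u$, we have $\|\dot z_t\|\le L/u$. By Lemma 8(i), $\sigma_t$ then changes at rate at most $C(DL)^2/u$.

It therefore suffices to have $\sigma_t\ge2u$ on a grid of $O((DL/u)^2)$ times. In case (i), take $2u=s\sqrt n$, so that the grid has constant size. In case (ii), the union bound is
$$O\big((DL)^2n^3u^2/\nu^2\big),$$
which is below $0.05$ for the stated $u$. ∎
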